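\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Nul}{\mathcal N}
\newcommand{\Mgr}{\mathcal M}
\newcommand{\Por}{\mathbb P}
\newcommand{\Cor}{\mathbb C}
\newcommand{\Sor}{\mathbb S}
\newcommand{\Tor}{\mathbb T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
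\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Splitting families of Cohen reals]
{Splitting families of Cohen reals\\ and fifteen cardinal characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern, Kellner, Mej\'ia and Shelah proved that the ten independent
values in Cicho\'n's diagram, $\fm(k\text{-Knaster})$, $\fp$, $\fh$, $\fs$
and $\fr$ can be pairwise different. We give a simpler proof, which covers
both known orders of the diagram at once and does not rely on an earlier
model of Cicho\'n's maximum. The splitting family consists of ordinary
Cohen reals, and no finitely additive measures are needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simpler proof of the main theorem of Goldstern,
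Kellner, Mej\'ia and Shelah~\cite{split}, which adds the splitting number
$\fs$ and the reaping number $\fr$ to Cicho\'n's maximum. We quote only
classical results.

For Cicho\'n's diagram and the cardinals $\fp,\fh,\fg,\fs,\fr$ we refer
to~\cite{Blass}. The remaining notation is as follows.

\begin{definition}
\begin{enumerate}
\item Let $2\le l<\omega$ and let $\rho$ be regular and uncountable. A set
of conditions is \emph{$l$-linked} if any $l$ of them have a common lower
bound. A poset is \emph{$(\rho,l)$-Knaster} if each subset of size $\rho$
has an $l$-linked subset of size $\rho$. We say \emph{$l$-Knaster} for
$(\aleph_1,l)$-Knaster, \emph{$1$-Knaster} for ccc, and
\emph{$\omega$-Knaster} for precaliber $\aleph_1$.
\item For $1\le l\le\omega$, $\fm_l$ is the least cardinal at which
Martin's axiom for $l$-Knaster posets fails.
\item For $i\in I:=\{1,2,3,4,\spl\}$, in this order, $(\fb_i,\fd_i)$ is
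\[
(\add(\Nul),\cof(\Nul)),\ \ (\cov(\Nul),\non(\Nul)),\ \ (\fb,\fd),\ \
(\non(\Mgr),\cov(\Mgr)),\ \ (\fs,\fr).
\]
\item A linear order $\prec$ on $I$ is \emph{admissible} if
$1\prec2\prec4$, $1\prec3\prec4$ and $\spl\prec3$.
\end{enumerate}
\end{definition}

We use freely the inequalities
$\fm_1\le\fm_2\le\dots\le\fm_\omega\le\fp\le\fh\le\min\{\fs,\fg\}$.

Cicho\'n's maximum was first forced in~\cite{GKS}, building
on~\cite{GMS}, with $\cov(\Nul)<\fb$ and $\fd<\non(\Nul)$. The order with
$\fb<\cov(\Nul)$ and $\non(\Nul)<\fd$ was obtained in~\cite{KST}. The large
cardinals used in both were removed in~\cite{nolarge}, and $\fm_k$, $\fp$
and $\fh$ were added in~\cite{control}. The next step was the following.

\begin{mainthm}
Assume GCH. Let $2\le k\le\omega$ and let $i_1\prec\dots\prec i_5$ be an
admissible order on $I$. Let
\[
\aleph_1<\mu_\fm\le\mu_\fp\le\mu_\fh\le\mu_{i_1}\le\dots\le\mu_{i_5}
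\le\mu^*_{i_5}\le\dots\le\mu^*_{i_1}
\]
be regular cardinals, and let $\mu\ge\mu^*_{i_1}$ be a cardinal of
cofinality at least $\mu_\fh$. Then some cofinality preserving poset
forces:
\begin{enumerate}
\item[(a)] $\fb_i=\mu_i$ and $\fd_i=\mu_i^*$ for all $i\in I$, and
$\fc=\mu$;
\item[(b)] $\fm_l=\aleph_1$ for $1\le l<k$, and $\fm_k=\fm_\omega=\mu_\fm$;
\item[(c)] $\fp=\mu_\fp$ and $\fh=\fg=\mu_\fh$.
\end{enumerate}
\end{mainthm}

The cases $2\prec3$ and $3\prec2$ are the two orders of Cicho\'n's maximum.
In each of them $\fs$ can take any regular value in $[\fh,\fb]$, and $\fr$
any regular value in the dual position. (Values of $\fs$ below $\fh$ are
excluded by ZFC.) So for finite $k$ this is the Main Theorem
of~\cite{split}, and $k=\omega$ is the variant stated after it there.

We keep the plan of~\cite{split}: separate the left hand side with a
symmetric ccc iteration, intersect with an elementary submodel, and finally
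lower $\fp$. The proof becomes shorter for four reasons.

\emph{The splitting family.} In~\cite{split} it is added by a forcing built
on a homogeneous uncountable graph with two edge colors. It survives
because a condition destroying it would have uncountably many pairwise
incompatible conjugates. (Splitting families in Suslin ccc iterations were
first preserved in~\cite{JS88}.) We use the same contradiction, but observe
that one Cohen real in $\omega^\omega$ already has enough automorphisms.

\emph{Symmetry.} From~\cite{split} we also take the idea of forcing with
the product of all conjugates of a small iterand. We replace the histories,
tidy iterations and closed sets of that paper by one requirement: each
condition has small support under the group action. The large iterands are
cut out by elementary submodels, and are then invariant automatically.

\emph{Keeping $\fb$ small.} We use the ultrafilter limits and guardrails
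of~\cite{GMS,GKS}. For $\fb<\cov(\Nul)$, \cite{KST} needs finitely additive
measures and a substitute for eventually different forcing. We avoid both
by letting a guardrail prescribe a whole sequence of random conditions.
Then a weak limit property of random forcing suffices; it is due to
Mej\'ia~\cite{Mej} and was used along matrix iterations in~\cite{BCM}.

\emph{The submodel.} The method is that of~\cite{nolarge}; see
also~\cite{CM}. We work over eleven consecutive cardinals, so that only
eleven cofinalities of the submodel have to be arranged. This needs little
cardinal arithmetic, and it makes unnecessary the absoluteness argument
that~\cite{GKS,split} use to remove a hypothesis on the continuum function.

The treatment of $\fm_k$, $\fg$, $\fh$ and $\fp$ follows~\cite{control},
which builds on work of Todor\v{c}evi\'c and Barnett~\cite{Barnett},
Blass~\cite{Bl89}, and Dow and Shelah. We include the short proofs.

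\subsection*{Annotated contents}\

\noindent\textbf{\S\ref{sec:char}} describes the pairs $(\fb_i,\fd_i)$ by
relations and recalls facts on Knaster posets.

\noindent\textbf{\S\ref{sec:sym}} shows that symmetric posets keep Cohen
reals splitting, and how to extend such posets.

\noindent\textbf{\S\ref{sec:left}} constructs the iteration for the left
hand side.

\noindent\textbf{\S\ref{sec:15}} derives the Main Theorem.

\noindent\textbf{\S\ref{sec:disc}} comments on the limits of the method.

\section{Cardinal characteristics and Knaster posets}\label{sec:char}

Stronger conditions are smaller, and FS means finite support. Throughout,
$\chi$ is a sufficiently large regular cardinal.

\begin{definition}
For each $n$, let $\la K_{n,v}:v<\omega\ra$ list the clopen subsets of
$2^\omega$ of measure at most $2^{-n}$. For $1\le i\le4$ define $Y_i$, and
$A_i(y,n)\subseteq\omega$ for $y\in Y_i$, by
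\[
\begin{array}{c|c|c}
i&Y_i&A_i(y,n)\\ \hline
1&\prod_n[\omega]^{\le n}&y(n)\\
2&2^\omega&\{v:y\notin K_{n,v}\}\\
3&\omega^\omega&\{v:v\le y(n)\}\\
4&\omega^\omega&\{v:v\ne y(n)\}
\end{array}
\]
For $x\in\omega^\omega$, write $x\sqsubset_i y$ if $x(n)\in A_i(y,n)$ for
all but finitely many $n$. Let $Y_\spl=[\omega]^{\aleph_0}$, and write
$x\sqsubset_\spl y$ if $\{n:x(n)\text{ is even}\}$ does not split $y$. We
read $x\sqsubset_i y$ as ``$y$ bounds $x$''.
\end{definition}

\begin{fact}
For each $i\in I$, $\fb_i$ is the least size of a subset of $\omega^\omega$
that no single $y\in Y_i$ bounds, and $\fd_i$ is the least size of a subset
of $Y_i$ that contains a bound for each $x\in\omega^\omega$.
\end{fact}

For $i=1,4$ these are the characterizations of Bartoszy\'nski and Miller;
see~\cite[\S5]{Blass}. For $i=2$, recall that every null set is contained
in some $\limsup_nK_{n,x(n)}$. The other two cases are the definitions.

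\begin{fact}\label{knaster}
Let $\rho$ be regular and uncountable.
\begin{enumerate}
\item[(a)] For $2\le l<\omega$, FS products and FS iterations of
$(\rho,l)$-Knaster posets are $(\rho,l)$-Knaster.
\item[(b)] For $2\le l<\omega$, if a subset $A$ of a poset has an
$l$-linked subset of size $\rho$ in a $(\rho,l)$-Knaster extension, then it
has one in the ground model.
\item[(c)] For $1\le l\le\omega$, if $\fm_l>\rho$, then any $\rho$
conditions of an $l$-Knaster poset include $\rho$ that form a centered set.
\end{enumerate}
\end{fact}

\begin{proof}
Item (a) is the usual $\Delta$-system argument; see e.g.\ \cite[\S5]{Mej}.
For (b), choose for $\rho$ many $a\in A$ a condition $p_a$ forcing $a$ into
the $l$-linked set, and thin out until the $p_a$ are $l$-linked. For (c),
by the ccc some $q$ forces that $\rho$ of the given conditions lie in the
generic filter. Apply Martin's axiom below $q$.
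\end{proof}

By L\"owenheim--Skolem, $\fm_l>\rho$ can be tested on posets of size at
most $\rho$. So for uncountable $\rho$,
\begin{equation}\label{local}
\text{``$\fm_l>\rho$'' and ``$\fp>\rho$'' quantify only over subsets of
$\rho$.}
\end{equation}

\section{Symmetric posets and splitting families}\label{sec:sym}

Fix cardinals $2^{\aleph_0}\le\kappa<\lambda$. Let $\Cor$ be the poset of
finite partial functions from $\lambda$ to $\omega^{<\omega}$, which adds
Cohen reals $\dot c_\delta\in\omega^\omega$ for $\delta<\lambda$. Let
$\Gamma_\delta$ be a copy of $\mathrm{Sym}(\omega)^\omega$. An element
$\la g_n:n<\omega\ra$ of $\Gamma_\delta$ acts on $\Cor$ by replacing
$s=p(\delta)$ with $\la g_n(s(n)):n<|s|\ra$ and leaving the other
coordinates alone. So $\Gamma:=\bigoplus_{\delta<\lambda}\Gamma_\delta$
acts on $\Cor$.

An action of $\Gamma$ on a poset induces actions on names and on sets of
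names, and $p\Vdash\varphi(\dot x)$ iff $gp\Vdash\varphi(g\dot x)$.

\begin{definition}
The \emph{support} of a condition, name or set of names $x$ is
\[
\supp x:=\{\delta<\lambda:gx\ne x\text{ for some }g\in\Gamma_\delta\}.
\]
It is \emph{small} if it has size at most $\kappa$. A
\emph{$\kappa$-symmetric poset} is a ccc poset $\Por$ with $\Cor$ as a
complete subposet, together with an action of $\Gamma$ by automorphisms
that extends the action on $\Cor$, such that every condition has small
support.
\end{definition}

By a \emph{nice name} we mean a nice name for a subset of an ordinal
$\le\kappa$. Reals are coded as subsets of $\omega$.

\begin{lemma}\label{support}
Let $\Por$ be $\kappa$-symmetric.
\begin{enumerate}
\item[(a)] Every nice name, and every set of at most $\kappa$ nice names,
has small support.
\item[(b)] If $x$ has small support, then the orbit $\Gamma x$ has size at
most $\kappa$, and all its members have support $\supp x$.
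\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such an object mentions at most $\kappa$ conditions, and is fixed by
every $g$ that fixes them all.

(b) We have $gx=g'x$, where $g'$ is the component of $g$ in
$\bigoplus_{\delta\in\supp x}\Gamma_\delta$. This group has size at most
$\kappa$. For $\delta\notin\supp x$ it commutes with $\Gamma_\delta$, so
$\Gamma_\delta$ fixes $g'x$. Thus $\supp gx\subseteq\supp x$, and equality
follows by applying $g^{-1}$.
\end{proof}

\begin{theorem}\label{splitting}
Let $\Por$ be $\kappa$-symmetric, let $\dot y$ be a name for an infinite
subset of $\omega$, and let $\delta\notin\supp\dot y$. Then $\Por$ forces
that $\{n:\dot c_\delta(n)\text{ is even}\}$ splits $\dot y$.
\end{theorem}

\begin{proof}
Otherwise some $p$ forces
$\dot y\subseteq^*\{n:\dot c_\delta(n)\in E\}$, where $E$ is the set of
even numbers or the set of odd numbers. Fix pairwise disjoint infinite sets
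$E_s\subseteq\omega$ for $s\in2^{<\omega}$. For $x\in2^\omega$ choose
$g^x\in\Gamma_\delta$ with $g^x_n[E]=E_{x\restriction n}$ for all $n$. Then
$g^x\dot y=\dot y$, and $(g^x\dot c_\delta)(n)$ is forced to be
$(g^x_n)^{-1}(\dot c_\delta(n))$. Hence
\[
g^xp\Vdash\dot y\subseteq^*\{n:\dot c_\delta(n)\in E_{x\restriction n}\}.
\]
For different $x$ the sets on the right are almost disjoint. So
$\{g^xp:x\in2^\omega\}$ is an uncountable antichain, a contradiction.
\end{proof}

To extend a symmetric poset, we describe an iterand by a set $T$ of nice
names and a partial order $\le$ with an absolute, parameter-free
definition. Let $\dot Q_T$ name the set of values of the members of $T$,
ordered by $\le$. Let $\Por^T$ consist of the pairs $(p,f)$ such that
$p\in\Por$ and $f$ is a finite partial function on the orbit $\Gamma T$
with $f(T')\in T'$. Put $(p',f')\le(p,f)$ if $p'\le p$,
$\dom f'\supseteq\dom f$, and $p'\Vdash f'(T')\le f(T')$ for all
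$T'\in\dom f$. We identify $p$ with $(p,\emptyset)$.

\begin{lemma}\label{orbit}
Suppose that $\Por$ is $\kappa$-symmetric, $T$ has small support, and
$\dot Q_T$ is forced to be $2$-Knaster. Then $\Por^T$ is $\kappa$-symmetric
under an action extending the one on $\Por$.
\end{lemma}

\begin{proof}
Each $\dot Q_{gT}=g\dot Q_T$ is forced to be $2$-Knaster, and $\Por^T$ is
dense in the iteration of $\Por$ with the FS product
$\prod_{T'\in\Gamma T}\dot Q_{T'}$. So $\Por^T$ is ccc. Define
\[
g(p,f):=\bigl(gp,\{(gT',gt):(T',t)\in f\}\bigr).
\]
This is an action by automorphisms, as $p\Vdash t\le t'$ iff
$gp\Vdash gt\le gt'$. The support of $(p,f)$ is covered by the supports of
$p$, of $T$, and of the finitely many values of $f$. It is therefore small
by Lemma~\ref{support}.
\end{proof}

\section{The left hand side}\label{sec:left}

\subsection{Preliminaries}
Fix $2\le k\le\omega$ and an admissible order $\prec$.

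\begin{assumption}\label{asm}
Martin's axiom holds and $\fc=\mu_\fm>\aleph_1$. The cardinals $\kappa_i$
($i\in I$) increase strictly along $\prec$, and
$\mu_\fm\le\kappa_i=\kappa_i^{\aleph_0}$. Moreover
$\kappa_4<\lambda=\lambda^{<\lambda}\le2^{\kappa_3}$.
\end{assumption}

\begin{theorem}\label{left}
Under Assumption~\ref{asm} there is a ccc poset $\Por$ of size $\lambda$,
with $\Cor$ as a complete subposet, such that for all $i\in I$:
\begin{enumerate}
\item[(a)] $\Por$ forces $\fb_i>\kappa_i$ and $\fp>\kappa_\spl$.
\item[(b)] For every name $\dot y$ for a member of $Y_i$, the set
\[
B_i(\dot y):=\{\delta<\lambda:\text{some condition forces }
\dot c_\delta\sqsubset_i\dot y\}
\]
has size at most $\kappa_i$.
\item[(c)] $\Por$ forces $\fm_l=\aleph_1$ for $1\le l<k$, and
$\fm_k=\fm_\omega=\mu_\fm$.
\end{enumerate}
\end{theorem}

We use five standard posets. Each is covered by countably many subsets,
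which we call its \emph{pieces}.
\begin{itemize}
\item $\Sor_1$ is localization forcing: the $\varphi\in Y_1$ with
$\sup_n|\varphi(n)|<\omega$, ordered by pointwise reverse inclusion. It has
a single piece.
\item $\Sor_2$ is random forcing: the closed subsets of $2^\omega$ of
positive measure, coded by trees. The $m$-th piece consists of those of
measure at least $1/m$.
\item $\Sor_3$ is Hechler forcing. A piece consists of the conditions with
a given stem.
\item $\Sor_4$ is eventually different forcing: the pairs $(s,\varphi)$
with $s\in\omega^{<\omega}$, $\varphi\colon\omega\to[\omega]^{<\omega}$ and
$\sup_n|\varphi(n)|<\omega$. Here $(s',\psi)\le(s,\varphi)$ if
$s\subseteq s'$, $\varphi(n)\subseteq\psi(n)$ for all $n$, and
$s'(n)\notin\varphi(n)$ for $|s|\le n<|s'|$. A piece is given by the stem
$s$ and a bound for the $|\varphi(n)|$.
\item $\Sor_\spl$ is Mathias--Prikry forcing for a nonprincipal ultrafilter
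$U$: the pairs $(s,A)\in[\omega]^{<\omega}\times U$, with
$(s',A')\le(s,A)$ if $s\subseteq s'\subseteq s\cup A$ and $A'\subseteq A$.
A piece is given by the stem $s$.
\end{itemize}
All five are $\sigma$-$l$-linked for every finite $l$. In the last three,
the conditions with a given stem form a centered set. Among any $n$
conditions in the $m$-th piece of $\Sor_2$, at least $n/m$ have a common
lower bound (integrate the sum of their characteristic functions).

If $\Sor_i\in N\preceq H(\chi)$, then $\Sor_i\cap N$ inherits these
properties, and dense sets in $N$ remain dense in it. So for $i\le4$ it
adds a $\sqsubset_i$-bound for $\omega^\omega\cap N$, and for $i=\spl$ it
adds a pseudo-intersection of $U\cap N$.

Let $\mathcal K$ be the class of posets that are $l$-Knaster for every
finite $l\le k$.

\subsection{The forcing construction}
We apply Section~\ref{sec:sym} with $\kappa=\kappa_\spl$. The iteration has
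length $\pi=\lambda+\lambda$. Each coordinate $\xi<\pi$ carries a set
$T_\xi$, and $\Por_\xi$ consists of the finite partial functions $p$ on
$\xi$ with $p(\zeta)\in T_\zeta$. For $\delta<\lambda$ let
$T_\delta=\omega^{<\omega}$, so that $\Por_\lambda=\Cor$.

The other coordinates are divided into $\lambda$ consecutive intervals,
called \emph{blocks}. When a block starts at $\alpha$, the poset
$\Por_\alpha$ will be $\kappa_\spl$-symmetric. We choose a set $T$ of nice
$\Por_\alpha$-names as in Lemma~\ref{orbit}, and let the $T_\xi$ in the
block list $\Gamma T$ without repetition, beginning with $T_\alpha=T$. So
the block takes us from $\Por_\alpha$ to $\Por_\alpha^T$. At limits we take
unions.

Up to the usual identifications, $\Por:=\Por_\pi$ is the FS iteration of
the posets $\dot Q_\xi:=\dot Q_{T_\xi}$. For a generic $G$, let
$G_\xi=G\cap\Por_\xi$, and let $G(\xi)$ be the induced filter on $Q_\xi$.
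We write $t\in G(\xi)$ if the value of $t\in T_\xi$ lies in $G(\xi)$. Then
$p\in G$ iff $p(\xi)\in G(\xi)$ for all $\xi\in\dom p$.

Each block handles a task, whose \emph{type} is also the type of the
coordinates in the block. As $\lambda^{<\lambda}=\lambda$, bookkeeping lets
us handle every task at unboundedly many blocks.

\smallskip
\emph{Type $i\in I$.} The task is a set $F$ of at most $\kappa_i$ nice
names for reals. If $i=\spl$, fix a name $\dot U$ for a nonprincipal
ultrafilter that contains the values of all members of $F$, provided that
some nonprincipal ultrafilter does; then $\Sor_\spl$ refers to $\dot U$.

Choose $N_\alpha\preceq H(\chi)$ of size $\kappa_i$, closed under countable
sequences, with $\kappa_i\subseteq N_\alpha$. We require that it contain
$\Por_\alpha$, the action of $\Gamma$, $F$, $\dot U$ (if $i=\spl$), and the
family $\la\dot D^h_\alpha:h\in\mathcal H\ra$ of
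Section~\ref{sec:b}. That family is defined in the same recursion, and
depends only on the iteration below $\alpha$. Let
\[
T:=\{t\in N_\alpha: t\text{ is a nice $\Por_\alpha$-name, forced to lie in
one fixed piece of }\Sor_i\}.
\]
Then $\dot Q_T$ is forced to be $\Sor_i\cap N_\alpha[G_\alpha]$. Indeed, a
name for an element of a given piece can be changed to name a fixed element
of that piece whenever its value lies outside it.

\smallskip
\emph{Type $\fm$.} The task is a nice name for a partial order $Q$ on a
cardinal $\rho<\mu_\fm$. For $\zeta<\rho$ let $t_\zeta$ be a nice name for
$\{\zeta':\zeta'\le_Q\zeta\}$ if $Q\in\mathcal K$, and for $\emptyset$
otherwise. Let $T=\{t_\zeta:\zeta<\rho\}$, with inclusion as the order.
Then $\dot Q_T$ is a copy of $Q$ if $Q\in\mathcal K$, and is trivial
otherwise.

\begin{lemma}\label{invariant}
In all cases $T$ has small support. If the type is $i\succ\spl$, then
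$\Gamma$ fixes $T$, so the block has a single coordinate.
\end{lemma}

\begin{proof}
Let $i\succ\spl$ and $t\in T$. The orbit $\Gamma t$ belongs to $N_\alpha$
and has size at most $\kappa_\spl$, so it is a subset of $N_\alpha$. Its
members are nice names forced into the same piece as $t$, since the pieces
of $\Sor_i$ are defined without parameters. Hence $\Gamma t\subseteq T$. For
the other types $|T|\le\kappa_\spl$, and Lemma~\ref{support}(a) applies.
\end{proof}

By Lemma~\ref{orbit} the construction goes through. Each block has size at
most $\kappa_\spl$, and $\Por$ is $\kappa_\spl$-symmetric of size
$\lambda$. Anything forced about $\dot Q_T$ and its pieces is also forced
about its conjugates.

The bookkeeping gives Theorem~\ref{left}(a); for $i=\spl$ use
$\fp\le\fs$. Theorem~\ref{splitting} gives~(b) for $i=\spl$, because we may
take $\dot y$ to be nice. For the other cases of~(b) we use
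$\Delta$-systems.

\begin{definition}
Let $1\le i\le4$. A sequence $\la q_j:j<\omega\ra$ in $\Por$ is
\emph{$i$-uniform} if the domains have the same size and form a
$\Delta$-system, and for each $\xi$ in the root one of the following holds:
\begin{itemize}
\item $q_j(\xi)$ does not depend on $j$;
\item $\xi$ has a type $\succ i$, and all $q_j(\xi)$ are forced into the
same piece.
\end{itemize}
\end{definition}

Unless $\xi$ has a type $\succ i$, we have $|T_\xi|\le\kappa_i$. So any
$\kappa_i^+$ conditions include an $i$-uniform sequence.

\subsection{Ultrafilters and the bounding number}\label{sec:b}

\begin{lemma}\label{limits}
Let $D$ be an ultrafilter on $\omega$.
\begin{enumerate}
\item[(a)] If $b_j$ $(j<\omega)$ lie in one piece of $\Sor_2$, then there
is $b\in\Sor_2$ such that each $a\le b$ is compatible with $b_j$ for
$D$-almost all $j$.
\item[(b)] If $t_j=(s,\varphi_j)$ $(j<\omega)$ lie in one piece of
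$\Sor_4$, put
\[
\varphi(n):=\{v:v\in\varphi_j(n)\text{ for $D$-almost all }j\},
\qquad \lim\nolimits_D\bar t:=(s,\varphi).
\]
This is a condition, and $(s',\psi)\le\lim_D\bar t$ implies
$(s',\varphi_j)\le t_j$ for $D$-almost all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say all $b_j$ have measure at least $1/m$. If there is no such $b$,
then the conditions incompatible with $D$-almost all $b_j$ are dense.
Finitely many of them have a union of measure greater than $1-1/m$. Some
$b_j$ is incompatible with each of these, which is impossible.

(b) A common bound for the $|\varphi_j(n)|$ also bounds $|\varphi(n)|$.
Each of the finitely many requirements $s'(n)\notin\varphi(n)$ holds with
$\varphi_j$ in place of $\varphi$ for $D$-almost all $j$.
\end{proof}

Put $\vartheta=\max\{\kappa_2,\kappa_3\}$. As
$\vartheta^{\aleph_0}=\vartheta$ and $|\pi|\le2^\vartheta$, the
Engelking--Kar{\l}owicz theorem~\cite{EK} gives a family
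$\mathcal H\subseteq\vartheta^\pi$ of size $\vartheta$ such that every
countable partial function from $\pi$ to $\vartheta$ extends to a member of
$\mathcal H$. We fix $\mathcal H$ before the construction starts. Its
members are the \emph{guardrails}.

A \emph{label} at a coordinate $\xi$ of type $4$ is a stem
$s\in\omega^{<\omega}$. At every other coordinate, a label is a sequence in
$T_\xi^\omega$. There $|T_\xi|\le\vartheta$, so each coordinate has at most
$\vartheta$ labels. Once $T_\xi$ is defined, fix a map from $\vartheta$
onto the labels at $\xi$, and let $h[\xi]$ be the image of $h(\xi)$.

Say that $t\in T_\xi$ \emph{obeys} $h$ if it is forced to have stem
$h[\xi]$ (for type $4$), or if it is the first term of $h[\xi]$
(otherwise). Any finitely many members of $T_\xi$ that obey $h$ have a
common lower bound in $T_\xi$.

Suppose that $\xi$ has a type $i\succ3$. Then $\kappa_i\ge\vartheta$, so
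$\mathcal H\subseteq N_\xi$. By Lemma~\ref{invariant} and the closure of
$N_\xi$,
\begin{equation}\label{large}
Q_\xi=\Sor_i\cap N_\xi[G_\xi],\qquad T_\xi^\omega\subseteq N_\xi,\qquad
\dot D^h_\xi\in N_\xi\ \text{ for all }h\in\mathcal H.
\end{equation}

For each $h\in\mathcal H$ we now define $\Por_\xi$-names $\dot D^h_\xi$
($\xi\le\pi$) for an increasing chain of nonprincipal ultrafilters on
$\omega$. Start with any $D^h_0$. At each later step, take an ultrafilter
that extends the earlier ones and contains the sets listed below. For
$\bar t\in T_\xi^\omega$ write $J_\xi(\bar t)=\{j:t_j\in G(\xi)\}$. All
sequences mentioned are in the ground model.

\begin{enumerate}
\item[(D1)] Step $\xi+1$, with $\xi$ not of type $4$: the set
$J_\xi(h[\xi])$, if it meets every member of $D^h_\xi$.
\item[(D2)] Step $\xi+1$, with $\xi$ of type $4$: all sets $J_\xi(\bar t)$
such that the $t_j$ are forced into one piece and
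$\lim_{D^h_\xi}\bar t\in G(\xi)$.
\item[(D3)] Limit step $\gamma$: all sets $\{j:t_j\in G(\xi_j)\}$ such that
$\la\xi_j:j<\omega\ra$ is strictly increasing with supremum $\gamma$ and
each $t_j\in T_{\xi_j}$ obeys $h$.
\end{enumerate}

We check the finite intersection property. For (D1) it is clear.

For (D2), work in $V[G_\xi]$. The limits belong to $Q_\xi$
by~\eqref{large}. Let $(s',\psi)\in Q_\xi$ be below the limits of
$\bar t^1,\dots,\bar t^n$, and let $Z\in D^h_\xi$. By
Lemma~\ref{limits}(b) there is $j\in Z$ such that each $t^e_j$ has an
extension in $Q_\xi$ with stem $s'$. These extensions and $(s',\psi)$ have
a common lower bound in $Q_\xi$. It forces
$j\in Z\cap\bigcap_eJ_\xi(\bar t^e)$.

For (D3), consider finitely many sequences $\la(\xi^e_j,t^e_j):j<\omega\ra$,
a condition $p\in\Por_\gamma$, and a name $\dot Z$ for a member of an
earlier ultrafilter. We may assume that $p\in\Por_\xi$ and that $\dot Z$ is
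a $\Por_\xi$-name, for some $\xi<\gamma$. As $\dot Z$ is infinite, we can
extend $p$ within $\Por_\xi$ to force $j\in\dot Z$ for some $j$ with all
$\xi^e_j\ge\xi$. At each of the coordinates $\xi^e_j$, add a common lower
bound of the relevant $t^e_j$. The result forces $j$ into $\dot Z$ and into
all the given sets.

\begin{lemma}\label{three}
If $\la q_j:j<\omega\ra$ is $3$-uniform, then some condition forces that
$q_j\in G$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Let $r$ be the root, and write
$\dom q_j\setminus r=\{\xi^1_j<\dots<\xi^n_j\}$. Passing to a subsequence,
assume that each $\la\xi^e_j:j<\omega\ra$ is strictly increasing. For
$\xi\in r$ put $\bar t^\xi=\la q_j(\xi):j<\omega\ra$. Choose
$h\in\mathcal H$ such that every $q_j(\xi^e_j)$ obeys $h$, and such that
$h[\xi]=\bar t^\xi$ for all $\xi\in r$ not of type $4$. These requirements
concern countably many distinct coordinates, so $h$ exists.

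We claim that for $\xi\in r$, in $V[G_\xi]$, some condition of $Q_\xi$
forces $J_\xi(\bar t^\xi)\in\dot D^h_{\xi+1}$. If $\bar t^\xi$ is constant,
its value works. Otherwise $\xi$ has a type $\succ3$, which is $4$ or $2$.
For type $4$, the limit works by (D2). For type $2$, by~\eqref{large} and
elementarity there is $b\in Q_\xi$ as in Lemma~\ref{limits}(a) for
$D^h_\xi$ and $\bar t^\xi$. It forces that $J_\xi(\bar t^\xi)$ meets every
member of $D^h_\xi$, so (D1) applies.

Going through $r$ in increasing order, we obtain $q\in\Por$ that forces
$J_\xi(\bar t^\xi)\in\dot D^h_\pi$ for all $\xi\in r$. By (D3), each set
$\{j:q_j(\xi^e_j)\in G(\xi^e_j)\}$ is also in $\dot D^h_\pi$. The
intersection of these finitely many sets is $\{j:q_j\in G\}$.
\end{proof}

\subsection{The Cohen reals remain unbounded}
The next lemma takes the place of the preservation theory
of~\cite{JS90,Bre,Kam}. The counting argument for random forcing is
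essentially that of~\cite{Kam}.

\begin{lemma}\label{others}
Let $\la q_j:j<\omega\ra$ be $i$-uniform.
\begin{enumerate}
\item[(a)] If $i=1$, then arbitrarily large finite sets of the $q_j$ have
common lower bounds.
\item[(b)] If $i=2$, then every finite set of the $q_j$ has a common lower
bound.
\item[(c)] If $i=4$, then there is $q$ such that every $q'\le q$ is
compatible with all but finitely many $q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), call a root coordinate $\xi$ \emph{exceptional} if it has
type $2$ and $q_j(\xi)$ is not constant. Then the $q_j(\xi)$ lie in one
piece, say the $m_\xi$-th. Let $M$ be the product of these $m_\xi$. For
$i=2$ there are no exceptional coordinates and $M=1$. It suffices to show
that each finite $F\subseteq\omega$ has a subset of size at least $|F|/M$
on which the $q_j$ have a common lower bound.

Go through $\bigcup_{j\in F}\dom q_j$ in increasing order, shrinking $F$ as
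needed. On arriving at $\xi$ we have some $q\in\Por_\xi$ below
$q_j{\restriction}\xi$ for all remaining $j$. If $\xi$ is not exceptional,
the values $q_j(\xi)$ that are defined are equal or lie in one centered
piece. So they have a common lower bound in $\dot Q_\xi$. If $\xi$ is
exceptional, this holds for at least a fraction $1/m_\xi$ of the remaining
$j$. Extend $q$ within $\Por_\xi$ to decide these $j$ and a member of
$T_\xi$ naming the lower bound, and append that member at $\xi$.

For (c), no type is $\succ4$, so the $q_j$ have a common restriction $q$ to
the root $r$. Any $q'\le q$ is compatible with each $q_j$ such that
$\dom q_j\setminus r$ is disjoint from $\dom q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{left}(b) for $1\le i\le4$]
Suppose $|B_i(\dot y)|>\kappa_i$. Then there is $n$ such that, for
$\kappa_i^+$ many $\delta$, some $p_\delta$ with $|p_\delta(\delta)|=n$
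forces $\dot c_\delta(m)\in A_i(\dot y,m)$ for all $m\ge n$. Choose
distinct $\delta_j$ such that $\la p_{\delta_j}:j<\omega\ra$ is $i$-uniform
and no $\delta_j$ is in the root.

For $i\le3$ let $v_j=j$. For $i=4$ let $\la v_j:j<\omega\ra$ take every
value infinitely often. Obtain $q_j$ from $p_{\delta_j}$ by appending $v_j$
to $p_{\delta_j}(\delta_j)$. The $q_j$ are still $i$-uniform, and
\[
q_j\Vdash v_j\in A_i(\dot y,n).
\]
Each case now gives a contradiction.
\begin{itemize}
\item $i=1$: by Lemma~\ref{others}(a), some condition forces
$|\dot y(n)|>n$.
\item $i=2$: finitely many $K_{n,j}$ cover $2^\omega$. By
Lemma~\ref{others}(b), some condition forces $\dot y$ out of all of them.
\item $i=3$: by Lemma~\ref{three}, some condition forces
$\dot y(n)\ge j$ for infinitely many $j$.
\item $i=4$: extend the $q$ of Lemma~\ref{others}(c) to decide
$\dot y(n)=v$. This extension is compatible with some $q_j$ with
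$v_j=v$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Knaster numbers}
We prove Theorem~\ref{left}(c). Each block is an FS product of posets that
are in $\mathcal K$, and that are either $\sigma$-$3$-linked or of size
less than $\mu_\fm$. By Fact~\ref{knaster}(a), $\Por$ is
$(\mu_\fm,3)$-Knaster, and $\Por/G_\alpha\in\mathcal K$ whenever a block
starts at $\alpha$.

\emph{$\fm_k\ge\mu_\fm$.} In $V[G]$, let $Q$ be a $k$-Knaster poset on a
cardinal below $\mu_\fm$, and consider fewer than $\mu_\fm$ dense sets.
Choose a block that handles a name for $Q$ and starts at an $\alpha$ with
all these dense sets in $V[G_\alpha]$. By Fact~\ref{knaster}(b),
$Q\in\mathcal K$ holds in $V[G_\alpha]$. So $G(\alpha)$ gives a filter
meeting the dense sets.

For the upper bounds we use a familiar kind of poset;
compare~\cite{Bell,Barnett}. For $2\le l<\omega$ and
$X\subseteq(l+1)^\omega$, let $R_l(X)$ consist of the finite
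$F\subseteq X$ such that no node of the tree of initial segments of $F$ has
$l+1$ immediate successors. The order is $\supseteq$.

This poset is $\sigma$-$l$-linked. Indeed, if $F_1,\dots,F_l$ have the same
set of restrictions to $n$, and restriction to $n$ is one-to-one on each of
them, then their union is a condition. On the other hand, if
$X'\subseteq X$ is somewhere dense, then the singletons from $X'$ are not
$(l+1)$-linked.

\emph{$\fm_l=\aleph_1$ for $2\le l<k$.} In $V[G_\lambda]$ there is a Luzin
set $X\subseteq(l+1)^\omega$. So no uncountable set of singletons is
$(l+1)$-linked in $R_l(X)$. This remains true in $V[G]$ by
Fact~\ref{knaster}(b), and Fact~\ref{knaster}(c) gives $\fm_l=\aleph_1$.

\emph{$\fm_1=\aleph_1$.} A Cohen real adds a Suslin tree~\cite{Sh84}, so
$V[G_\lambda]$ has one. It remains Suslin in the $2$-Knaster extension
$V[G]$.

\emph{$\fm_\omega\le\mu_\fm$.} In $V$, Martin's axiom gives a set
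$X=\{x_\zeta:\zeta<\mu_\fm\}\subseteq3^\omega$ of size $\mu_\fm$ that meets
every meager set in fewer than $\mu_\fm$ points. It also implies that
$R_2(\{x_\zeta:\zeta<\eta\})$ is $\sigma$-centered for each
$\eta<\mu_\fm$. As $\mu_\fm>\aleph_1$ is regular, $R_2(X)$ has precaliber
$\aleph_1$ in $V[G]$. But no $\mu_\fm$ singletons are $3$-linked in $V$,
nor in $V[G]$ by Fact~\ref{knaster}(b). Now apply Fact~\ref{knaster}(c).

This completes the proof of Theorem~\ref{left}.\qed

\section{Fifteen values}\label{sec:15}

We now prove the Main Theorem. Put $\theta_j=\mu^{+j}$ for $0\le j\le11$,
and
\[
\lambda=\theta_{11},\qquad\kappa_{i_n}=\theta_{2n-1}\quad(1\le n\le5).
\]
First force Martin's axiom with $\fc=\mu_\fm$, by a ccc poset of size
$\mu_\fm$. Then add $\lambda$ Cohen subsets of $\theta_1$. Both steps
preserve cofinalities, and the second adds no sequences of length $\mu$.
Call the resulting model $V$. By the GCH in the original model and
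Hausdorff's formula, $V$ satisfies
\[
2^{<\mu_\fp}=\mu_\fp,\qquad\theta_j^{<\mu_\fh}=\theta_j\quad(j\le11),
\qquad2^{\theta_1}=\lambda=\lambda^{<\lambda}.
\]
So Assumption~\ref{asm} holds. Let $\Por$ be given by Theorem~\ref{left}.

\subsection{The submodel}
Put $\nu_1=\mu_\fh$, and for $1\le n\le5$ put $\nu_{2n}=\mu_{i_n}$ and
$\nu_{2n+1}=\mu^*_{i_n}$. Call $M\preceq H(\chi)$ \emph{closed} if it is
closed under sequences of length less than $\mu_\fh$ and contains $\mu$,
$\Por$ and $\la\dot c_\delta:\delta<\lambda\ra$.

\begin{lemma}\label{model}
There is a closed $N\supseteq\mu$ of size $\mu$ such that, for
$1\le j\le11$, the set $N\cap\theta_j$ has a cofinal subset $C_j$ of order
type $\nu_j$. Moreover, $N$ is the union of an increasing chain
$\la M_{1,\xi}:\xi<\mu_\fh\ra$ of closed models containing $\mu$ as a
subset, none of which includes $N\cap\theta_1$.
\end{lemma}

\begin{proof}
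Let $M_{12}=H(\chi)$. For $j=11,10,\dots,1$, suppose that $M_{j+1}$ is
closed and includes $\theta_j$ and all $C_l$ with $l>j$. Choose an
increasing chain $\la M_{j,\xi}:\xi<\nu_j\ra$ of closed submodels of
$M_{j+1}$, each of size $\theta_{j-1}$, such that
\[
\theta_{j-1}\cup\bigcup_{l>j}C_l\subseteq M_{j,0}
\qquad\text{and}\qquad
\sup(M_{j,\xi}\cap\theta_j)\in M_{j,\xi+1}.
\]
This is possible because $\theta_{j-1}^{<\mu_\fh}=\theta_{j-1}$ and all
$\nu_l\le\mu$. Let $C_j$ be the set of these suprema, and let $M_j$ be the
union of the chain. It is closed since $\nu_j\ge\mu_\fh$ is regular.
Finally put $N=M_1$. Then $C_j\subseteq N\subseteq M_j$ for all $j$.
\end{proof}

Since the $\theta_j$ are consecutive, these cofinalities control the small
sets in $N$.

\begin{lemma}\label{cover}
Let $1\le m\le l\le11$, and let $\mathcal A$ be the family of those
$u\in N$ that are subsets of $\theta_l$ of size less than $\theta_m$.
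\begin{enumerate}
\item[(a)] Every subset of $N\cap\theta_l$ of size less than
$\min\{\nu_m,\dots,\nu_l\}$ is included in a member of $\mathcal A$.
\item[(b)] $N\cap\theta_l$ is covered by at most
$\max\{\nu_m,\dots,\nu_l\}$ members of $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $l$. For $l=m$, the ordinals in $C_m$ witness both claims.
Let $l>m$. For each $\gamma\in C_l$ choose a surjection
$f_\gamma\colon\theta_{l-1}\to\gamma$ in $N$. Then
$N\cap\gamma=f_\gamma[N\cap\theta_{l-1}]$. A set as in (a) is included in
some $\gamma\in C_l$. Choose a preimage in $N$ for each of its points,
cover these by the induction hypothesis, and take the image under
$f_\gamma$. For (b), take the images of a cover of $N\cap\theta_{l-1}$
under all the $f_\gamma$.
\end{proof}

Let $M\supseteq\mu$ be closed. Every antichain of $\Por\cap M$ is
countable, and so belongs to $M$. By elementarity, $\Por\cap M$ is a
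complete subposet of $\Por$. For $\rho<\mu_\fh$, the nice
$(\Por\cap M)$-names for subsets of $\rho$ are exactly the nice
$\Por$-names for such sets that belong to $M$. So for $\Por$-generic $G$,
\begin{equation}\label{same}
\mathcal P(\rho)\cap V[G\cap M]=\mathcal P(\rho)\cap M[G]
\qquad(\rho<\mu_\fh).
\end{equation}
Recall also that $M[G]\preceq H(\chi)^{V[G]}$, and that $M[G]$ has the same
ordinals as $M$.

\begin{theorem}\label{W}
The model $W=V[G\cap N]$ satisfies items \textup{(a)} and \textup{(b)} of
the Main Theorem, and $\fp=\fh=\fg=\mu_\fh$.
\end{theorem}

\begin{proof}
By~\eqref{same}, the reals of $W$ are those of $N[G]$. There are at most
$\mu$ of them, and they include $c_\delta$ for $\delta<\mu$. So $\fc=\mu$.
Now fix $i=i_n$, and note that $\kappa_i^+=\theta_{2n}$.

\smallskip
\emph{$\fb_i\le\mu_i$ and $\fd_i\ge\mu_i^*$.} Let $j\in\{2n,2n+1\}$. Any
$y\in Y_i\cap W$ has a name $\dot y\in N$ for a member of $Y_i$. By
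Theorem~\ref{left}(b) and elementarity,
$\sup(B_i(\dot y)\cap\theta_j)\in N\cap\theta_j$. So $y$ bounds $c_\delta$
for only boundedly many $\delta\in C_j$. As $\nu_j$ is regular, the family
$\{c_\delta:\delta\in C_j\}$ witnesses $\fb_i\le\nu_j\le\fd_i$.

\smallskip
\emph{$\fb_i\ge\mu_i$ and $\fd_i\le\mu_i^*$.} Let
$\la\dot x_\zeta:\zeta<\lambda\ra\in N$ list the nice names for members of
$\omega^\omega$. Then $\omega^\omega\cap W$ consists of the $x_\zeta$ with
$\zeta\in N\cap\lambda$. If $u\in N$ is a subset of $\lambda$ of size at
most $\kappa_i$, then by Theorem~\ref{left}(a) and elementarity some
$y_u\in W$ bounds all $x_\zeta$ with $\zeta\in u$.

Apply Lemma~\ref{cover} with $m=2n$ and $l=11$. The minimum there is
$\mu_i$ and the maximum is $\mu_i^*$. By the ccc, a subset of
$N\cap\lambda$ in $W$ of size less than $\mu_i$ is included in such a set
from $V$. So Lemma~\ref{cover}(a) gives $\fb_i\ge\mu_i$, and
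Lemma~\ref{cover}(b) gives $\fd_i\le\mu_i^*$.

\smallskip
\emph{$\fg\le\mu_\fh$.} This argument is from~\cite{Bl89}. Put
$W_\xi=V[G\cap M_{1,\xi}]$. By~\eqref{same}, every real of $W$ lies in some
$W_\xi$. No $W_\xi$ contains them all, since $c_\delta\in M_{1,\xi}[G]$
implies $\delta\in M_{1,\xi}$. In $W$, let $\mathcal G_\xi$ consist of the
infinite subsets of $\omega$ that have no infinite subset in $W_\xi$. These
families are closed under infinite almost-subsets, and their intersection
is empty.

To see that $\mathcal G_\xi$ is groupwise dense, let
$\la I_m:m<\omega\ra$ be an interval partition. Choose $\zeta\ge\xi$ with
the partition in $W_\zeta$, and $x\in2^\omega\cap W\setminus W_\zeta$. Let
$a\subseteq\omega$ be the set of codes of initial segments of $x$. Any
infinite subset of $\bigcup_{m\in a}I_m$ computes $x$ from the partition.
So this union belongs to $\mathcal G_\xi$.

\smallskip
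\emph{The remaining values.} By~\eqref{local}, \eqref{same} and
elementarity, $\min\{\fp,\mu_\fh\}$ and $\min\{\fm_l,\mu_\fh\}$ are the
same in $W$ and in $V[G]$. In $V[G]$ we have $\fp>\kappa_\spl>\mu_\fh$, and
in $W$ we have $\fm_l\le\fp\le\fh\le\fg\le\mu_\fh$. So
$\fp=\fh=\fg=\mu_\fh$ in $W$, and the $\fm_l$ keep their values from
Theorem~\ref{left}(c).
\end{proof}

\subsection{Lowering the pseudo-intersection number}
As in~\cite[\S7]{control}, we finish by forcing over $W$ with the tree
$\Tor=(2^{<\mu_\fp})^V$. Let $z$ be the generic branch. In $V$ this poset
is ${<}\mu_\fp$-closed and has size $\mu_\fp$. Since $W$ is a ccc extension
of $V$, Easton's lemma~\cite[Lemma~15.19]{Jech} shows that $\Tor$ adds no
sequences of length less than $\mu_\fp$ to $W$. Hence it preserves
cofinalities and adds no reals.

\begin{proof}[Proof of the Main Theorem]
We check that $W[z]$ is as required.

(a) A set of reals in $W[z]$ of size less than $\mu_\fp$ belongs to $W$. A
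larger one is included in a set from $W$ of the same size, because
$|\Tor|=\mu_\fp$. So $\fb_i$, $\fd_i$ and $\fc$ do not change.

(c) By~\eqref{local}, $\fp\ge\mu_\fp$ still holds. In $W$, use
$\fp\ge\mu_\fp$ to choose infinite sets $a_s\subseteq\omega$ for
$s\in\Tor$ that are $\subseteq^*$-decreasing along branches, with
$a_{s^\frown0}\cap a_{s^\frown1}=\emptyset$. A pseudo-intersection $a$ of
$\{a_{z\restriction\xi}:\xi<\mu_\fp\}$ would lie in $W$, and so would
$z=\bigcup\{s:a\subseteq^*a_s\}$. This is impossible, so $\fp=\mu_\fp$.

The $\mathcal G_\xi$ remain groupwise dense, so $\fh\le\fg\le\mu_\fh$. If
$\mu_\fp=\mu_\fh$, this proves (c). Otherwise let $\dot E_\xi$, for
$\xi<\rho<\mu_\fh$, be $\Tor$-names for open dense subsets of
$([\omega]^{\aleph_0},\subseteq^*)$. For each $\xi<\rho$ and $s\in\Tor$,
the set
\[
\{a:\text{some extension of $s$ forces }a\in\dot E_\xi\}
\]
is open dense in $W$. There are fewer than $\mu_\fh=\fh^W$ of these sets,
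so some $a$ lies in all of them. This $a$ is forced into every
$\dot E_\xi$. Hence $\fh=\fg=\mu_\fh$.

(b) By~\eqref{local}, $\min\{\fm_l,\mu_\fp\}$ is the same in $W$ and in
$W[z]$. Since $\fm_l\le\mu_\fp$ in both models, $\fm_l$ does not change.

The final model is obtained from the original one by the two preliminary
forcings followed by $(\Por\cap N)\times\Tor$. Each step preserves
cofinalities.
\end{proof}

\section{Discussion}\label{sec:disc}

The two restrictions in the theorem are those of~\cite{split}, and each has
a definite place in the proof. We need $k\ge2$ because Lemma~\ref{orbit}
forces with a product of conjugates, which need not be ccc if the iterand
is merely ccc. We need $\spl\prec3$ because Lemma~\ref{three} has no limit
for a nonconstant sequence of Mathias--Prikry conditions. So the argument
does not decide whether $\fm_1>\aleph_1$ or $\fb<\fs$ can be added.

Random and eventually different forcing are treated differently in
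Section~\ref{sec:b} for a reason of size. In the order $3\prec2$, the model
$N_\xi$ at a random coordinate must contain one ultrafilter name for each
guardrail, so there can be only $\kappa_2$ guardrails. That is enough to
prescribe any sequence of conditions at such a coordinate. It is not enough
at a coordinate of type $4$, but there all limits can be respected at once.

\end{document}
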